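\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\tb}{\textbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\gr}{gr}

\title{Invariant random spanning trees on treeable groups and equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Borel graphing of a treeable countable Borel equivalence relation admits, almost everywhere, a Borel assignment of a random spanning tree to each class. Hence a countable group is treeable if and only if every invariant random connected graph on it has an invariant random spanning tree. In a locally finite Cayley graph of a virtually free group, the tree can be taken to be periodic. We also give a non-hyperfinite relation all of whose graphings have Borel spanning trees almost everywhere, for every probability measure.
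\end{abstract}

\section{Introduction}

A \emph{graphing} of a countable Borel equivalence relation (CBER) $E$ is a Borel graph whose components are the $E$-classes. We call $E$ \emph{treeable} if it has an acyclic graphing, or \emph{treeing}. A countable group is \emph{treeable} if one of its free probability-measure-preserving (pmp) actions induces a treeable CBER.

This paper is about finding the tree inside a \emph{prescribed} graph. In the framework of Wolman \cite{W}, this is the expansion problem $(\K,\K^*)$, where $\K$ is the class of connected graphs and $\K^*$ is the class of connected graphs with a distinguished spanning tree. Wolman shows that the CBER which are expandable for this problem, everywhere or almost everywhere, lie between the hyperfinite and the treeable ones, and asks whether either bound is sharp. The groups that admit random expansions are likewise placed between the amenable and the treeable ones \cite[Table~1, Section~4.5, Problem~5.3]{W}.

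Invariant spanning trees have also been studied in percolation theory. They exist in amenable Cayley graphs \cite{BLPS} and do not exist in non-amenable products of infinite Cayley graphs \cite{PP}. Constructions beyond the amenable case have used special geometry, such as a suitable planar embedding \cite{CGMT} or a median structure \cite{CPTT}. For general graphs the recent evidence has been negative. Pete and Tim\'ar \cite{PT} showed that the free uniform spanning forest of a virtually free group can be disconnected. Bursics, Greb\'ik and Vidny\'anszky \cite{BGV} found graphings of Bernoulli shifts of free groups whose connected subgraphings all have cost bounded away from the cost of the action. Thus a treeable CBER need not be expandable a.e., and a Cayley graph of a free group need not have a spanning tree that is a factor of iid.

We prove that once arbitrary invariant randomness is allowed, failure of treeability is the only obstruction.

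\paragraph*{Organization.} Section~\ref{sec:prelim} fixes terminology. In Section~\ref{sec:general} we show that over a treeable CBER, every Borel spanning set of finitely supported vectors contains a random basis. In Section~\ref{sec:examples} we apply this to graphs. Our main result is the following.

\begin{thm}[Theorem~\ref{thm:main} and Corollary~\ref{cor:groups}]\label{thm:A}
\leavevmode
\begin{enumerate}
\item Let $G$ be a graphing of a treeable CBER on $X$ and let $\mu$ be a probability Borel measure on $X$. On an invariant $\mu$-conull Borel set, there is a Borel assignment to each class $C$ of a probability measure on the spanning trees of $G{\upharpoonright}C$.
\item A countably infinite group admits random expansions from $\K$ to $\K^*$ if and only if it is treeable. In particular, every Cayley graph of a treeable group has an invariant random spanning tree.
\end{enumerate}
\end{thm}

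The graphs here need not be locally finite. By \cite{Gab}, it follows that the cost of a treeable group is attained by an invariant random subgraph of any of its Cayley graphs; see \cite{PR} for the question of dependence on the generating set. For virtually free groups a finite amount of randomness is enough.

\begin{thm}[Theorem~\ref{thm:periodic}]\label{thm:B}
Every locally finite Cayley graph of a virtually free group has a spanning tree that is invariant under a subgroup of finite index.
\end{thm}

The randomness can also be supplied by the action itself.

\begin{thm}[Theorem~\ref{thm:profinite}]\label{thm:C}
Let $E$ be induced by the translation action of a non-abelian free group of finite rank on its profinite completion. For every probability Borel measure $\mu$, every graphing of $E$ has a Borel spanning tree $\mu$-a.e.
\end{thm}

This $E$ is not hyperfinite on any set that is conull for the Haar measure. Together with \cite{BGV}, this places the a.e.\ expandable pmp relations strictly between the hyperfinite and the treeable ones. We do not decide whether expandability in the purely Borel sense implies hyperfiniteness. This and other questions are listed in Section~\ref{sec:problems}.

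The proof has three steps. First, we order the edges of $G$ by a random walk indexed by a treeing and analyze the greedy algorithm, as for the free minimal spanning forest \cite{LPS}. The independence of the increments rules out ties between different branches of the treeing. Second, we cut the treeing at a sparse set of edges so that the greedy algorithm becomes well-founded. Third, we resample the resulting pieces so that each has room to repair its own boundary.

The use of slowly varying heights is inspired by spatial coupling in coding theory \cite{KRU}. Height extensions also appear in the construction of a group without fixed price \cite{OAI}. The third step is a probabilistic analogue of completing an immersion of finite graphs to a covering \cite{Sta}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{JKL,KM} for CBER and to \cite{W} for expansion problems.

\subsection{Random structures on CBER}\label{sec:random}

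We use the Lusin--Novikov Theorem freely to make Borel choices among countably many options. Treeability passes to class-bijective extensions, and to CBER that are Borel reducible to a treeable one \cite[Proposition~3.3]{JKL}. Every probability Borel measure is absolutely continuous with respect to a \tb{quasi-invariant} one, i.e., one for which saturations of null sets are null. We also need the following consequence of the proof of \cite[Lemma~7.3]{KM}.

\begin{lem}\label{lem:colour}
Let $i\mapsto Q_i$ be a finite-to-one Borel map whose values are non-empty finite subsets of classes of a CBER. There is a Borel map $c$ into $\N$ such that $c(i)\ne c(j)$ whenever $i\ne j$ and $Q_i\cap Q_j\neq\emptyset$.
\end{lem}

Let $E$ be an aperiodic CBER on $X$, and fix bijections $g_x:\N\to[x]_E$ depending on $x$ in a Borel way. A \tb{Borel random structure} on $E$, in a given countable language, assigns to each class $C$ a probability measure $\kappa_C$ on the structures with universe $C$, so that $x\mapsto (g_x^{-1})_*\kappa_{[x]_E}$ is Borel. This includes random subgraphs, random labellings and random families of finite sets.

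The pairs consisting of a point $x$ and a structure on $[x]_E$ form a class-bijective extension of $E$. A measure $\mu$ on $X$ lifts to the measure $\int\delta_x\times\kappa_{[x]_E}\,d\mu(x)$ on this extension. A Borel random structure on the extension is a rule for sampling a second structure given the first. By the Ionescu-Tulcea Theorem, a finite or infinite sequence of such rules combines into one Borel random structure on $E$.

A countably infinite group $\Gamma$ \tb{admits random expansions from $\K$ to $\K^*$} if every $\Gamma$-invariant random connected graph with vertex set $\Gamma$ has a $\Gamma$-invariant coupling with a spanning tree of that graph.

\subsection{Markov fields on trees}\label{sec:markov}

Let $T$ be a countable tree, which we identify with its vertex set. Suppose each vertex $v$ carries a probability measure $p_v$ on a standard Borel space of labels, and each edge $uv$ carries a coupling of $p_u$ and $p_v$. The associated \tb{Markov field} is obtained by sampling the label of a root and then proceeding outwards, using the conditional distributions of the couplings independently. It has the prescribed marginals on vertices and edges, and its law does not depend on the root.

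We call a random construction on countable structures \tb{canonical} if its law is a Borel function of the input and commutes with isomorphisms. Markov fields are canonical. Applying a canonical construction to Borel data on each class of a CBER gives a Borel random structure.

\subsection{Spanning trees as bases}\label{sec:bases}

All vector spaces are over the two-element field $\F$. For a countable set $A$ of \tb{coordinates}, let $\F^{(A)}$ be the space of finite subsets of $A$ under symmetric difference, with the pairing $\langle x,y\rangle=|x\cap y|\bmod 2$. We identify $a$ with $\{a\}$.

Let $T^0$ be a tree and $G$ a connected graph on the same vertex set, and let $A$ be the edge set of $T^0$. Identify each edge of $G$ with the $T^0$-path between its endpoints, which is a vector in $\F^{(A)}$. The boundary map is an isomorphism from $\F^{(A)}$ onto the space of finite vertex sets of even size. So the edges of $G$ span $\F^{(A)}$, and a set of them is a basis if and only if it is a spanning tree of $G$.

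\section{General results}\label{sec:general}

\subsection{Two constructions on trees}

The first lemma says that compatible local orders on a tree can be realized by bounded integers, except at a sparse set of edges. Random increasing tuples with nearly indistinguishable subtuples, as in its proof, also appear in \cite{JSC}.

\begin{lem}\label{lem:ramsey}
For all $D\in\N$ and $\delta>0$ there is $L\in\N$ with the following property. Let $T$ be a countable tree. Suppose each vertex $v$ has a linearly ordered set $N_v$ of size at most $D$, and each edge $uv$ has a linear order on $N_u\sqcup N_v$ extending both orders. Then there are canonical random strictly increasing maps $n_v:N_v\to\{1,\dots,L\}$ such that, for every edge $uv$, the map $n_u\sqcup n_v$ is strictly increasing with probability at least $1-\delta$.
\end{lem}

\begin{proof}
Let $\kappa$ be a finitely supported probability measure on the strictly increasing $2D$-tuples of positive integers. For $P\subseteq\{1,\dots,2D\}$, let $\kappa_P$ be the law of the subtuple indexed by $P$. We claim that $\kappa$ can be chosen so that
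\[\sum_{|P|=|Q|}\|\kappa_P-\kappa_Q\|_1<\delta.\]
Otherwise, the Hahn--Banach Theorem gives bounded functions $f_{P,Q}$ on increasing $|P|$-tuples such that
\[\sum_{|P|=|Q|}\bigl(f_{P,Q}(z{\upharpoonright}P)-f_{P,Q}(z{\upharpoonright}Q)\bigr)\ge\delta\]
for every increasing $2D$-tuple $z$. This is impossible, since by Ramsey's Theorem there are infinite sets of integers on whose tuples all of the $f_{P,Q}$ have arbitrarily small oscillation.

Fix such a $\kappa$, and let $L$ bound the integers in its support. Give $n_v$ the law of the first $|N_v|$ entries. For an edge $uv$, assigning the first $|N_u|+|N_v|$ entries to $N_u\sqcup N_v$ in order gives a pair whose marginals are within $\delta/2$ of the laws of $n_u$ and $n_v$ in total variation. Hence these two laws have a coupling which is strictly increasing with probability at least $1-\delta$. Fix one such coupling for each interleaving pattern, and take the Markov field.
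\end{proof}

The second lemma says that every fractional packing of subtrees comes from a random packing.

\begin{lem}\label{lem:pack}
Let $T$ be a countable tree, and let $\rho$ be a measure on a standard Borel space of \tb{pieces}, each of which occupies a non-empty subtree of $T$ depending on it in a Borel way. Suppose that for each $v$, the pieces occupying $v$ have total mass at most $1$. Then there is a canonical random family of pieces occupying disjoint subtrees, such that the piece at each vertex $v$ is distributed according to the restriction of $\rho$ to the pieces occupying $v$ (and is absent with the remaining probability).
\end{lem}

\begin{proof}
Let $p_v$ be this restriction, with the remaining mass on a blank label. For an edge $uv$, the measures $p_u$ and $p_v$ agree on the pieces occupying both endpoints. Couple these parts identically and the remaining parts independently. In the Markov field, a piece that labels one vertex labels every vertex it occupies, because these form a connected set. So distinct pieces that appear are disjoint.
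\end{proof}

\subsection{Bases on clusters}

\begin{defn}\label{def:system}
A \tb{system of width at most $D$} consists of the following data.
\begin{enumerate}
\item A countable tree $T$, a countable set $A$, and a non-empty finite subtree $T_a\subseteq T$ for each $a\in A$, such that each vertex lies in $T_a$ for at most $D$ coordinates $a$. We write $M=\F^{(A)}$ and $M_U=\spn\{a:T_a\cap U\ne\emptyset\}$ for $U\subseteq T$. We set $M_v=M_{\{v\}}$, and $M_{vw}=M_v\cap M_w$ for an edge $vw$.
\item A countable family $S$ of non-zero vectors spanning $M$, called \tb{generators}, each with a \tb{base} $o(s)\in T$. Repetitions are allowed. Let $T_s$ be the least subtree containing $o(s)$ and $T_a$ for all $a\in s$.
\item A \tb{delay} $d:S\to\N$ such that, for each $s$, either $d(s)=0$ and $s\in M_{o(s)}$, or $d(s)\ge|T_s|+3$. For all $v$ and $n$, only finitely many $s$ may satisfy $v\in T_s$ and $d(s)\le n$. We write $S_0=d^{-1}(0)$.
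\end{enumerate}
\end{defn}

For an oriented edge $(v,w)$, let $H_{vw}$ be the half-tree containing $w$ that remains when the edge $vw$ is deleted. As each $T_a$ is connected,
\begin{equation}\label{eq:sep}
M_{H_{vw}}\cap M_{H_{wv}}=M_{vw}.
\end{equation}
A \tb{cap} at $(v,w)$ is a finite independent set $J$ of generators that are based in $H_{vw}$ and lie in $M_{H_{vw}}$. Its \tb{trace} is $M_{vw}\cap\spn J$. Note that these notions do not depend on the delay. A vector in $M_v$ is \tb{$r$-accessible at $v$} if it is a sum of members of $S_0$ based within distance $r$ of $v$.

Given a set of \tb{cut} edges of $T$, the components that remain after deleting them are \tb{clusters}. An \tb{exit} of a cluster $C$ is an oriented edge $(v,w)$ with $v\in C$ and $w\notin C$.

\begin{prop}\label{prop:core}
For all $D,r\ge1$ and $\delta>0$ there is $L$ with the following property. Every system of width at most $D$ has a canonical random choice of cut edges and of finite sets $B_v\subseteq M_v$, such that each edge is cut with probability at most $\delta$, and almost surely every cluster $C$ satisfies the following.
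\begin{enumerate}[label=(\alph*)]
\item The disjoint union of the $B_v$, $v\in C$, is a basis of $M_C$. The expansion of a vector in $M_v$ uses $B_u$ only if $u$ is joined to $v$ by a path of at most $L$ edges $e$, all with $M_e\ne0$.
\item Each $B_v$ is the disjoint union of a set $I_v\subseteq S_0$ of generators based at $v$, a basis of a subspace $\Lambda_{vw}$ for each exit $(v,w)$, and a set of \tb{auxiliary} vectors. Each $\Lambda_{vw}$ is the trace of a cap at $(v,w)$, and involves only coordinates that occur in members of $S_0$.
\item If $x$ is $r$-accessible at some $v\in C$, its expansion uses no auxiliary vector.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma=\min\{\delta/(2D),1/(2r)\}$. Let $h:T\to\mathbb R$ have independent increments along the edges, uniform in $[-\sigma,\sigma]$. It is defined up to an additive constant, on which the outcome will not depend. Give the generator $s$ the \tb{time} $\tau(s)=h(o(s))+d(s)$. Then
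\begin{equation}\label{eq:late}
v\in T_s \text{ and } s\notin S_0\quad\Longrightarrow\quad \tau(s)\ge h(v)+\max\{3,d(s)/2\}.
\end{equation}
In particular, for all $v$ and $t$ there are only finitely many $s$ with $v\in T_s$ and $\tau(s)\le t$.

For $U\subseteq T$ and $x\in M$, define
\[\nu_U(x)=\inf\bigl\{t: x\in\spn\{s: o(s)\in U,\ \tau(s)\le t\}\bigr\},\]
and call $\nu(x)=\nu_T(x)$ the \tb{value} of $x$. The infimum need not be attained. We have $\nu(x+y)\le\max\{\nu(x),\nu(y)\}$. Non-zero vectors have finite values, since a sum of generators equal to $x$ must use each coordinate of $x$. Let $Z_U$ be the countable set of finite values taken by $\nu_U$.

\begin{claim}\label{claim:ties}
Almost surely, $Z_U\cap Z_{U'}=\emptyset$ whenever $U,U'$ are disjoint and each is a half-tree or a single vertex.
\end{claim}

\begin{proof}
There are countably many such pairs. Fix one, choose an edge separating $U$ from $U'$, and condition on all other increments. Normalize $h$ at a vertex of $U$. Then $Z_U$ is determined, while $Z_{U'}$ is a fixed countable set translated by a random variable with no atoms.
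\end{proof}

\begin{claim}\label{claim:decomp}
Let $v\in T$ and $\nu(x)\le t$. Then $x$ is a finite sum $x_v+\sum_{w\sim v}x_w$ with $\nu_{\{v\}}(x_v)\le t$ and $\nu_{H_{vw}}(x_w)\le t$. If moreover $x\in M_v$ and $t<h(v)+3$, then $x_w\in M_{vw}$ for every $w$, and $x_v$ is a sum of members of $S_0$ based at $v$ with times at most $t$.
\end{claim}

\begin{proof}
For each $n$, write $x$ as a sum of generators with times at most $t+1/n$. Along a subsequence, the set of terms $s$ with $v\in T_s$ is constant. Every other term has $T_s\subseteq H_{vw}$ for some $w$. Such terms have disjoint coordinates for different $w$, so their sum for each $w$ is also constant along the subsequence. Let $x_v$ be the sum of the terms based at $v$, and $x_w$ the sum of the terms based in $H_{vw}$. This proves the first assertion.

If $t<h(v)+3$, the terms with $v\in T_s$ belong to $S_0$ by \eqref{eq:late}. So $x_v$ has the stated form and lies in $M_v$, and $x_w\in M_{H_{vw}}$. If $x\in M_v$, then $x_w$ is a sum of vectors in $M_{H_{wv}}$, namely $x$ and the other summands. Now apply \eqref{eq:sep}.
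\end{proof}

Let $t\in Z_T$ and $v\in T$. Apply Claim~\ref{claim:decomp} to a vector of value $t$. The inequalities there cannot all be strict. So by Claim~\ref{claim:ties}, $t$ belongs to exactly one of the sets $Z_{\{v\}}$ and $Z_{H_{vw}}$, $w\sim v$. Set $p_t(v)=v$ or $p_t(v)=w$ accordingly. For each edge $uv$, exactly one of $p_t(u)=v$ and $p_t(v)=u$ holds, since having both or neither contradicts Claim~\ref{claim:ties}. Thus $p_t$ orients $T$, with at most one edge leaving each vertex.

Write $M^{\le t}$ and $M^{<t}$ for the subspaces $\{\nu\le t\}$ and $\{\nu<t\}$. For a subspace $W\subseteq M$, let $\gr_tW$ be the image of $W\cap M^{\le t}$ in $M^{\le t}/M^{<t}$. For $t\in Z_T$, the decomposition in Claim~\ref{claim:decomp} satisfies
\begin{equation}\label{eq:lead}
x\equiv x_{p_t(v)}\pmod{M^{<t}}.
\end{equation}

We now choose the cut edges. A \tb{node at $v$} is a pair $(v,t)$ with $\gr_tM_v\ne0$. There are at most $D$ of them. For an edge $uv$, order the nodes at $u$ and $v$ by $t$, and break ties by putting $(u,t)$ before $(v,t)$ when $p_t(v)=u$. Conditionally on $h$, apply Lemma~\ref{lem:ramsey} with $\delta/2$. This gives each node a \tb{rank} in $\{1,\dots,L\}$.

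Independently, let $\theta$ be uniform in $[1,2]$, and call $t$ \tb{early at $v$} if $t<h(v)+\theta$. Cut the edge $uv$ if the ranks are not strictly increasing on the nodes at $u$ and $v$, or if the value of some vector in $M_{uv}$ is early at exactly one endpoint. This has probability at most $\delta/2+D\sigma\le\delta$.

Fix a cluster $C$. Call a node $(v,t)$ with $v\in C$ \tb{inner} if $w=p_t(v)$ lies in $C\setminus\{v\}$. In this case let $B(v,t)\subseteq M_v\cap M^{\le t}$ lift a basis of $\gr_tM_v/\gr_tM_{vw}$. For the other nodes, let $B(v,t)$ lift a basis of $\gr_tM_v$. Set $B_v=\bigcup_tB(v,t)$.

\begin{claim}\label{claim:basis}
Part (a) holds for every choice of these lifts.
\end{claim}

\begin{proof}
Let $x\in M_v$ have value $t$. Then $x$ is the sum of a vector in $\spn B(v,t)$, a vector in $M_v\cap M^{<t}$, and possibly, if $(v,t)$ is inner, a vector of value $t$ in $M_{vw}$, where $w=p_t(v)$. In the last case $(w,t)$ has smaller rank than $(v,t)$. Induction on the rank shows that $x$ has an expansion as in (a).

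For independence, note first that $B_v$ is independent, and that the value of a sum of distinct members of $B_v$ is the largest of their values. Suppose $\sum_{v\in C}b_v=0$, where the $b_v\in\spn B_v$ are almost all zero but not all zero. For an edge $e$ of $C$, let $y_e$ be the sum of the $b_v$ on either side of $e$. Then $y_e\in M_e$ by \eqref{eq:sep}, almost all $y_e$ vanish, and $b_v=\sum_{e\ni v}y_e$.

Let $t$ be the largest value of any $y_e$. The edges with $\nu(y_e)=t$ form a finite non-empty forest, oriented by $p_t$. Choose a vertex $v$ of this forest with no incoming edge. It meets just one edge $vw$ of the forest, and $w=p_t(v)$. So $b_v\equiv y_{vw}\pmod{M^{<t}}$. Thus a non-trivial combination of $B(v,t)$ maps into $\gr_tM_{vw}$, which contradicts the choice of $B(v,t)$.
\end{proof}

It remains to choose the lifts when $t$ is early at $v$. If $p_t(v)=v$, then by Claim~\ref{claim:decomp} and \eqref{eq:lead} we can take $B(v,t)$ to consist of members of $S_0$ based at $v$. These form $I_v$. If $p_t(v)=w\ne v$, the same facts give $\gr_tM_v=\gr_tM_{vw}$. So $B(v,t)=\emptyset$ when $w\in C$. The case $w\notin C$ is handled by the next claim.

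\begin{claim}\label{claim:cap}
For each oriented edge $(v,w)$ there is a cap whose trace $\Lambda$ satisfies $\gr_t\Lambda=\gr_tM_{vw}$ if $t\in Z_T$ is early at $v$ and $p_t(v)=w$, and $\gr_t\Lambda=0$ otherwise.
\end{claim}

\begin{proof}
Let $V=M_{vw}$. Let $t_1<\dots<t_k$ be the values of non-zero vectors of $V$ that are early at $v$, and set $V_0=0$ and $V_i=V\cap M^{\le t_i}$. Choose $0<\eta<1$ so that no value of a vector in $V$ lies in any $(t_i,t_i+\eta]$. Let $S^i$ consist of the generators based in $H_{vw}$ with time at most $t_i+\eta$. By \eqref{eq:late} these lie in $M_{H_{vw}}$, and by the choice of $\eta$ we have $V\cap\spn S^i\subseteq V_i$.

We build caps $\emptyset=J_0\subseteq\dots\subseteq J_k$ with $J_i\subseteq S^i$, and denote their traces by $\Lambda_i\subseteq V_i$. If $p_{t_i}(v)\ne w$, let $J_i=J_{i-1}$. Otherwise Claim~\ref{claim:decomp} and \eqref{eq:lead} give $V_i\subseteq V_{i-1}+\spn S^i$. In this case add to $J_{i-1}$ finitely many members of $S^i$, independent modulo $V_{i-1}+\spn J_{i-1}$, so that $V_i\subseteq V_{i-1}+\spn J_i$. Then $\Lambda_i+V_{i-1}=V_i$.

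In both cases $\Lambda_i\cap V_{i-1}=\Lambda_{i-1}$. Hence $\Lambda_k\cap V_i=\Lambda_i$ for all $i$, and $J_k$ is as required.
\end{proof}

For each exit $(v,w)$, let $\Lambda_{vw}$ be such a trace. For early $t$ with $p_t(v)=w$, choose $B(v,t)$ inside $\Lambda_{vw}$. Together these sets form a basis of $\Lambda_{vw}$. The vectors in $\Lambda_{vw}$ have values below $h(v)+2$, so by \eqref{eq:late} their coordinates occur in members of $S_0$. Declare $B(v,t)$ auxiliary when $t$ is not early at $v$. This gives (b). Each choice of a trace or of lifts is among finitely many options, and we make it uniformly at random.

If $x$ is $r$-accessible at $v$, then $\nu(x)\le h(v)+r\sigma$, which is early at $v$. Being early is preserved across edges that are not cut, for values of vectors in the corresponding spaces $M_e$. So the induction in Claim~\ref{claim:basis} visits only early nodes when applied to $x$. This proves (c).
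\end{proof}

\subsection{Random bases on CBER}

In this section $E$ is an aperiodic treeable CBER on $X$ and $\mu$ is a probability Borel measure on $X$. A \tb{spanning family} is a Borel set $S$ of non-empty finite subsets of classes, such that for each class $Y$ the members of $S$ contained in $Y$ span $\F^{(Y)}$. A \tb{split set} is a set $I\subseteq S$ together with vectors $s^*$, $s\in I$, such that $\langle s^*,s'\rangle=1$ exactly when $s=s'$ (for $s,s'\in I$), and each point lies in $s^*$ for only finitely many $s$.

\begin{prop}\label{prop:partial}
For every spanning family $S$ and $\eps>0$, there is a Borel random split set $I\subseteq S$ such that $\int\P[a\notin\spn I]\,d\mu(a)<\eps$.
\end{prop}

\begin{proof}
Fix a treeing $T$ of $E$ and a Borel choice of $o(s)\in s$. We first make each class into a system whose coordinates are its points.

Let $\bar s$ be the convex hull of $s$ in $T$, and apply Lemma~\ref{lem:colour} to $s\mapsto\bar s$. Let $S_1$ consist of those $s$ whose colour is less than $k$ and with $|\bar s|\le k$. Choose $k$ so that the points outside $\spn S_1$ have measure less than $\eps/2$. Let $T_a$ be the least subtree containing $a$ and the bases of all members of $S_1$ that contain $a$. With $D=k^2+1$, each $T_a$ has at most $D$ vertices and each vertex lies in at most $D$ of these trees. Also $s\in M_{o(s)}$ for $s\in S_1$.

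Consider the oriented edges $(v,w)$ with $M_{vw}\ne0$. Each has finitely many possible traces. Fix a cap for each trace, using the empty cap for the trace $0$. Let $Q^-(v,w)$ be the union of the $T_a$ that contain $v$ and $w$. Let $Q^+(v,w)$ be the least subtree containing $Q^-(v,w)$ and all coordinates occurring in the fixed caps. Apply Lemma~\ref{lem:colour} to $Q^+$, and call $(v,w)$ \tb{bad} if its colour is at least $k'$. Put $Q=Q^-$ on bad oriented edges and $Q=Q^+$ on the others. Each vertex then lies in at most $K=2D^2+k'$ of the sets $Q(v,w)$.

Let $S_0$ consist of the members of $S_1$ that contain no coordinate of $M_{vw}$ for any bad $(v,w)$. As $k'\to\infty$, $S_0$ increases to $S_1$. So we may choose $k'$, and then $r$, so that the set of $a$ that are not $r$-accessible at the vertex $a$ has measure less than $\eps/2$. Let $d=0$ on $S_0$ and $d(s)=|T_s|+3+c(s)$ elsewhere, where $c$ is given by Lemma~\ref{lem:colour} for $s\mapsto T_s$. This defines a system on each class. Apply Proposition~\ref{prop:core} with $\delta=\eps/(2K)$.

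Fix a cluster $C$. For each exit $(v,w)$ with $M_{vw}\ne0$, let $J_{vw}$ be the fixed cap with trace $\Lambda_{vw}$. By (b), it is empty when the exit is bad. Set
\[I(C)=\bigcup_{v\in C}I_v\cup\bigcup_{(v,w)}J_{vw},\qquad \widehat C=C\cup\bigcup_{(v,w)}Q(v,w),\]
where $(v,w)$ ranges over these exits. Then $\widehat C$ is a subtree containing all coordinates of $M_C$ and of $I(C)$. By (c), $\spn I(C)$ contains every $a\in C$ that is $r$-accessible at $a$.

We check that $I(C)$ is split, with all $s^*\subseteq\widehat C$. Let $W_{vw}$ be spanned by $M_{vw}$ and the coordinates occurring in $J_{vw}$. Choose a complement $W'_{vw}$ of $M_{vw}$ in $W_{vw}$ such that
\[\spn J_{vw}=\Lambda_{vw}\oplus(W'_{vw}\cap\spn J_{vw}).\]
Since $W_{vw}\subseteq M_{H_{vw}}$, equation \eqref{eq:sep} shows that the coordinate subspace $W=M_C+\sum W_{vw}$ equals $M_C\oplus\bigoplus W'_{vw}$. Thus we get a basis of $W$ containing $I(C)$ from the basis in (a), by replacing the basis of each $\Lambda_{vw}$ with $J_{vw}$ and adding finitely many vectors from each $W'_{vw}$.

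The edges $e$ with $M_e\ne0$ form a locally finite graph. So by (a), each vector of the new basis occurs in the expansions of only finitely many coordinates of $W$. For $s\in I(C)$, let $s^*$ be the set of these coordinates. This makes $I(C)$ split.

Regard $(C,I(C),(s^*))$ as a piece occupying $\widehat C$. The expected number of these pieces occupying a given vertex is at most $1+K\delta=1+\eps/2$. Let $\rho$ be their intensity measure divided by $1+\eps/2$, and apply Lemma~\ref{lem:pack}. Let $I$ be the union of the sets $I(C)$ over the resulting pieces. It is split because the pieces are disjoint. Each point $a$ lies in the cluster $C$ of one of these pieces with probability $(1+\eps/2)^{-1}$, and the estimate follows.
\end{proof}

Splitness is what allows this step to be repeated.

\begin{lem}\label{lem:extend}
Let $S$ span $M=\F^{(Y)}$, let $I\subseteq S$ be independent, and let $P$ be a linear projection of $M$ onto $\spn I$. Put $\pi=1+P$ and $S'=I\cup(\pi(S)\setminus\{0\})$, which spans $M$. For every split set $I'\subseteq S'$ there are an independent set $I^+$ with $I\subseteq I^+\subseteq S$ and $I'\subseteq\spn I^+$, and a projection $P^+$ onto $\spn I^+$. Over a CBER, these can be chosen in a Borel way.
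\end{lem}

\begin{proof}
Let $I^+$ consist of $I$ and one $\pi$-preimage in $S$ of each member of $I'\setminus I$. It is independent, with span $\spn I\oplus\spn(I'\setminus I)$. Take $P^+x=Px+\sum_{s\in I'\setminus I}\langle s^*,\pi x\rangle s$.
\end{proof}

\begin{thm}\label{thm:bases}
For every spanning family $S$ there is a Borel random subset of $S$ which, for every class $Y$ in an invariant $\mu$-conull Borel set, is almost surely a basis of $\F^{(Y)}$.
\end{thm}

\begin{proof}
We may assume $\mu$ is quasi-invariant. We construct Borel random independent sets $I_0\subseteq I_1\subseteq\dots\subseteq S$ with projections $P_n$ onto their spans, starting from $I_0=\emptyset$ and $P_0=0$.

Given the first $n$ steps, pass to the corresponding extension of $(E,\mu)$ from Section~\ref{sec:random}, which is treeable. There, apply Proposition~\ref{prop:partial} to the family $S'$ of Lemma~\ref{lem:extend}, and then apply that lemma. This gives $I_{n+1}$ and $P_{n+1}$ with
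\[\int\P[a\notin\spn I_{n+1}]\,d\mu(a)<2^{-n}.\]
The union $I$ of the $I_n$ is independent. The Borel set of $a$ with $\P[a\notin\spn I]>0$ is null, and we discard its saturation.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Treeable relations and groups}

\begin{thm}\label{thm:main}
Let $G$ be a graphing of a treeable CBER $E$ on $X$, and let $\mu$ be a probability Borel measure on $X$. Then $G$ has a Borel random spanning tree on an invariant $\mu$-conull Borel set.
\end{thm}

\begin{proof}
On the finite classes we can choose spanning trees in a Borel way, so assume $E$ is aperiodic. Let $X'$ be the edge set of a treeing of $E$, and let $E'$ relate edges lying in the same class. Then $E'$ is aperiodic and Borel reducible to $E$, so it is treeable. Push $\mu$ forward to $X'$ along a Borel choice of an incident edge. By Section~\ref{sec:bases}, the edges of $G$ form a spanning family for $E'$ whose bases are the spanning trees. Apply Theorem~\ref{thm:bases}.
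\end{proof}

\begin{cor}\label{cor:groups}
A countably infinite group $\Gamma$ admits random expansions from $\K$ to $\K^*$ if and only if it is treeable.
\end{cor}

\begin{proof}
Suppose $\Gamma$ has a free pmp action on $(Z,\zeta)$ inducing a treeable CBER. Let $\lambda$ be an invariant probability measure on the space $\K(\Gamma)$ of connected graphs on $\Gamma$. The diagonal action on $X=Z\times\K(\Gamma)$ is free, preserves $\zeta\times\lambda$, and induces a treeable CBER.

For $x=(z,G_0)$, transport $G_0$ to the orbit of $x$ along $\gamma\mapsto\gamma^{-1}x$. The result depends only on the orbit, and defines a graphing. Apply Theorem~\ref{thm:main} and transport back. This gives an almost everywhere defined equivariant Borel map $x\mapsto\kappa_x$, where $\kappa_x$ is a probability measure on the pairs consisting of $G_0$ and a spanning tree of $G_0$. Then $\int\kappa_x\,d(\zeta\times\lambda)$ is the required coupling.

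Conversely, a random expansion of the complete graph is an invariant random tree on $\Gamma$. Its product with any free pmp action is a free pmp action with a treeing.
\end{proof}

\subsection{Virtually free groups}

In Proposition~\ref{prop:partial}, the caps were placed in regions left unfinished. When the data are periodic, we can instead reserve places for them in advance and finish in one step.

\begin{thm}\label{thm:periodic}
Let a finitely generated virtually free group act on a connected locally finite graph $G$, freely and with finitely many orbits on the vertices. Then some subgroup of finite index preserves a spanning tree of $G$.
\end{thm}

\begin{proof}
Passing to a subgroup of finite index, we may assume that the group $\Gamma$ is free and non-trivial. Let $T$ be its Cayley tree. Choose an invariant tree $T^0$ on the vertices of $G$ with finitely many orbits of edges, for example a copy of $T$ on one orbit with the other vertices attached as leaves. Let $A$ and $S$ be the edge sets of $T^0$ and $G$, as in Section~\ref{sec:bases}.

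Choose $o:S\to T$ equivariantly, let $T_a$ be the convex hull of $\{o(s):a\in s\}$, and let $d=0$. This is a $\Gamma$-invariant system. As there are finitely many orbits, we can fix $R\ge1$ such that each $T_a$ has diameter at most $R$, every vector in $M_v$ is $R$-accessible at $v$, and every trace at $(v,w)$ comes from a cap based within distance $R$ of $w$.

\smallskip
\emph{Reserved regions.} Let $e=(v,w)$ be an oriented edge and $\bar e=(w,v)$. The \tb{depth} of a vertex in $H_e$ is its distance from $w$, and the depth of a generator based in $H_e$ is that of its base. Let $U_e$ be the set of vertices in $H_e$ of depth at most $12R$. Let $S_e$ be the set of generators based in $H_e$ of depth at most $10R$, and let $S'_e\subseteq S_e$ consist of those of depth greater than $3R$. Set
\[N_e=M_{vw}+\spn S_e.\]
By accessibility, $N_e+N_{\bar e}=\spn(S_e\cup S_{\bar e})$. Call a coordinate $a$ \tb{$e$-near} if $T_a$ contains a vertex of $H_e$ of depth at most $6R$. We will use three facts.
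\begin{enumerate}[label=(\roman*)]
\item Members of $S'_e$ share no coordinate with $M_{vw}$, or with generators of depth at most $R$.
\item Generators based in $H_e$ that are not in $S_e$ have no $e$-near coordinate.
\item Deleting the $e$-near coordinates from a vector in $N_e$ gives a vector in $\spn S'_e$.
\end{enumerate}
The first two follow from the bound on the diameters. For (iii), all coordinates of $M_{vw}$ and of $S_e\setminus S'_e$ are $e$-near. If $s\in S'_e$ has coordinates of both kinds, its depth lies in $(6R,7R]$, so each of its coordinates lies in $\spn S'_e$ by accessibility.

\smallskip
\emph{Clusters.} Let $\Omega$ be an invariant random set of edges of $T$ at pairwise distances greater than $30R$, containing each edge with probability at least some $\delta>0$. For example, take local minima of iid labels. Let $T'$ be a component of $T-\Omega$. Call $e=(v,w)$ a \tb{port} of $T'$ if $vw\in\Omega$ and $w\in T'$.

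Form a new system on $M_{T'}/\bigoplus_eN_e$, with the sum over all ports, as follows. Contract each $U_e$ to a vertex. The coordinates with $\emptyset\ne T_a\cap T'\subseteq U_e$ span a space containing $N_e$. Replace them by a basis of the quotient of this space by $N_e$, attached only to the contracted vertex. The generators are the non-zero images of the generators based in $T'$. This system has uniformly bounded width. Each vector at a vertex is still $R$-accessible there: in a sum of generators that lies in $M_{T'}$, the terms based behind a port $e$ add up to a vector in $N_e$, by \eqref{eq:sep}.

A trace at $(v,w)$ in the new system is also a trace in the original one. Indeed, $M_{vw}$ is unchanged. Given a cap in the new system, add $S_e\cup S_{\bar e}$ for enough ports $e$ in $H_{vw}$ that the span contains the given trace, and pass to an independent subset with the same span. The trace has not grown, since in any sum that lies in $M_{vw}$ the terms from $S_{\bar e}$ add up to a vector in $N_e$.

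Apply Proposition~\ref{prop:core} to the new system with this $\delta$ and $r=R$, and undo the contractions. By (c), there are no auxiliary vectors. We obtain an invariant random partition of $T$ into subtrees $C$. Each boundary edge of $C$ is either a port $e$, in which case $U_e\subseteq C$, or a cut edge, which we call an exit and which carries a trace $\Lambda_f$. Moreover, there is an independent set $I(C)$ of generators based in $C$ with
\begin{equation}\label{eq:cluster}
M_C=\spn I(C)\oplus\bigoplus_{\text{exits }f}\Lambda_f\oplus\bigoplus_{\text{ports }e}N_e.
\end{equation}
By (a), the decomposition of a vector in $M_v$ involves only terms within a uniformly bounded distance of $v$.

\smallskip
\emph{Regluing.} Label each vertex by its cluster, with all of the data above. We resample these labels by a Markov field with the same vertex marginals. For an edge $vw$, couple identically the clusters containing both endpoints. From either side, the edge is a port with some probability $p\ge\delta$ and an exit with some probability $q\le\delta$. Give the pairs (exit, port), (port, exit) and (port, port) the probabilities $q$, $q$ and $p-q$, and let the two labels be independent given these types. As in Lemma~\ref{lem:pack}, we get an invariant random partition into clusters satisfying \eqref{eq:cluster}. Now every exit of a cluster is a port of the adjacent cluster.

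For each edge between clusters we choose an independent set $K$ of generators, uniformly among the possibilities described next. If both $e$ and $\bar e$ are ports, let $K\subseteq S_e\cup S_{\bar e}$ be a basis of $N_e+N_{\bar e}$. Otherwise the edge has an orientation $e=(v,w)$ which is an exit of one cluster and a port of the other. Start with a cap of depth at most $R$ with trace $\Lambda_e$. Add a maximal independent subset of $S'_e$, and then a maximal subset of $S_e$ that is independent modulo $M_{vw}$ and the generators chosen so far. Using (i), the resulting set $K\subseteq S_e$ satisfies
\begin{equation}\label{eq:K}
M_{vw}\cap\spn K=\Lambda_e,\qquad M_{vw}+\spn K=N_e,\qquad S'_e\subseteq\spn K.
\end{equation}
Let $I$ be the union of all the sets $I(C)$ and $K$.

\smallskip
\emph{$I$ spans.} Let $x\in M_C$ have no coordinate that is $e$-near for a port $e$ of $C$. Decompose $x$ by \eqref{eq:cluster}, and delete all such coordinates from every term. The terms in $\spn I(C)$ are unchanged by (ii), since $I(C)$ is disjoint from each $S_e$. The terms in the $\Lambda_f$ are unchanged because exits lead out of $C\supseteq U_e$. The terms in $N_e$ move into $\spn S'_e$ by (iii). Thus $x\in\spn I$.

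This applies in particular to $x\in M_{vw}$ for an exit $(v,w)$. So by \eqref{eq:K}, $N_e\subseteq\spn I$ for all ports $e$, and $I$ spans by \eqref{eq:cluster}. The argument expresses each coordinate by a uniformly bounded number of members of $I$, say at most $\ell$.

\smallskip
\emph{$I$ is independent.} Suppose a finite subset of $I$ sums to zero. For an edge $e=(v,w)$ between clusters, let $y_e\in M_{vw}$ be the sum of the terms based on either side. For a port $e$, let $k_e$ be the sum of the terms in $S_e$.

Suppose $e$ is both an exit and a port. By (ii), $y_e$ is the $e$-near part of $k_e$. So $y_e\in\spn K$ by (iii) and \eqref{eq:K}, and hence $y_e\in\Lambda_e$. Now apply \eqref{eq:cluster} in each cluster. We find that no term belongs to any $I(C)$, that $y_e=0$ at exits, and that $k_e=y_e$ at ports. So the terms in each set $K$ sum to zero, and there are none.

\smallskip
\emph{Periodicity.} Let $m=\max_{s\in S}|s|$. Consider the subgraphs $H$ of $G$ that join the ends of each edge of $T^0$ by a path of length at most $\ell$, and have no cycle of length at most $m\ell+1$. They form a subshift of finite type, and we have constructed an invariant probability measure on it.

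Every such $H$ is a spanning tree. To see this, send each coordinate to such a path and extend linearly. For $s\in H$, the sum of the edge $s$ and the image of the vector $s$ is an even subgraph of $H$ with at most $m\ell+1$ edges, so it is empty. Thus $H$ is independent, and it is clearly connected.

Finally, a subshift of finite type over a free group that carries an invariant probability measure has a periodic point; cf.\ \cite{Bow}. Recode it so that the constraints concern adjacent letters. The frequencies of letters and of allowed pairs along each free generator form a non-zero non-negative solution of a homogeneous linear system with integer coefficients. So there is such a solution in integers. It describes a finite set labelled by letters, with a permutation for each generator that uses only allowed pairs. Any point of this finite $\Gamma$-set gives a periodic configuration.
\end{proof}

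\subsection{Profinite actions}

Let $\Gamma$ be free on $\gamma_1,\dots,\gamma_n$, with $n\ge2$, and let $X$ be its profinite completion. Let $E$ be induced by left translation. This action is free and preserves the Haar measure, so $E$ is treeable and is not hyperfinite on any conull set. Write $X_r(x)$ for the ball of radius $r$ about $x$ in the Schreier graph.

The next lemma is a version, for arbitrary measures, of the fact that this action is existentially closed \cite{BHI}.

\begin{lem}\label{lem:approx}
Let $\omega$ be a Borel random labelling on $E$ with finitely many labels. Let $\mu$ be a probability Borel measure on $X$, $r\in\N$ and $\eps>0$. There are Borel labellings $f_1,\dots,f_k$ of $X$ such that, for $j$ uniform in $\{1,\dots,k\}$, the total variation distance between the laws of $f_j{\upharpoonright}X_r(x)$ and $\omega{\upharpoonright}X_r(x)$ has $\mu$-average less than $\eps$.
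\end{lem}

\begin{proof}
Implicit constants below do not depend on $k$ or $x$. Choose, in a Borel way, patterns $g(x,1),\dots,g(x,k)$ on $X_r(x)$ whose empirical law is within $O(1/k)$ of the law of $\omega{\upharpoonright}X_r(x)$. The laws at $x$ and $\gamma_ix$ agree on the overlap of the two balls. So there are Borel maps $c_i:X\to\operatorname{Sym}(k)$ such that $g(x,j)$ and $g(\gamma_ix,c_i(x)j)$ agree on the overlap for all but $O(1)$ values of $j$.

Choose continuous maps $c'_i:X\to\operatorname{Sym}(k)$ such that, for $x$ outside a set of measure $\eps/2$, each $c'_i$ equals $c_i$ throughout $X_r(x)$. They factor through a finite quotient $Q$ of $X$. Let $\Gamma$ act on $Q\times\{1,\dots,k\}$ by $\gamma_i(q,j)=(\gamma_iq,c'_i(q)j)$. This action extends continuously to $X$. Let $\phi_j(x)$ be the second entry of $x\cdot(1,j)$. Then $j\mapsto\phi_j(x)$ is a permutation, and $\phi_j(\gamma_ix)=c'_i(x)\phi_j(x)$.

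Let $f_j(x)$ be the label of $x$ in $g(x,\phi_j(x))$. For $x$ outside the exceptional set and all but $O(1)$ values of $j$, these patterns agree along every edge of $X_r(x)$, so that $f_j{\upharpoonright}X_r(x)=g(x,\phi_j(x))$. Take $k$ large.
\end{proof}

\begin{thm}\label{thm:profinite}
For every probability Borel measure $\mu$ on $X$, every graphing of $E$ has a Borel spanning tree on an invariant $\mu$-conull Borel set.
\end{thm}

\begin{proof}
Assume $\mu$ is quasi-invariant. Let $X'=X\times\{1,\dots,n\}$ be the edge set of the Schreier graph, with the product $\mu'$ of $\mu$ and the uniform measure. It suffices to prove Proposition~\ref{prop:partial} on $X'$ with a deterministic Borel split set. The proofs of Theorems~\ref{thm:bases} and~\ref{thm:main} then go through without passing to extensions.

Let $I$ be the random split set given by Proposition~\ref{prop:partial} for $S$ and $\eps$. Label $x\in X$ by the list of pairs $(s,s^*)$ with $s\in I$, $o(s)$ lying over $x$, and $s\cup s^*$ lying over $X_r(x)$. Written relative to $x$, there are finitely many possible labels. For large $r$, with probability greater than $1-\eps$ over $I$ and $a=(x,i)\sim\mu'$, the point $a$ is a sum of generators listed in $X_r(x)$.

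Call a pattern on a finite subset of an orbit \tb{possible} if it has positive probability. For a Borel labelling $f$, let $I_f$ consist of the generators listed by $f$ at those $x$ for which $f{\upharpoonright}X_{2r}(x)$ is possible, with their listed vectors $s^*$. Then $I_f\subseteq S$ is split. Indeed, two pairs listed within distance $2r$ of each other occur together in a possible pattern, and pairs listed further apart have disjoint supports.

Suppose $f{\upharpoonright}X_{3r}(x)$ is a possible pattern in which $a=(x,i)$ is a sum of generators listed in $X_r(x)$. Then these generators belong to $I_f$, so $a\in\spn I_f$. By Lemma~\ref{lem:approx} with radius $3r$ and averaging over $j$, some Borel $f$ satisfies $\mu'\{a:a\notin\spn I_f\}<2\eps$.
\end{proof}

\section{Problems}\label{sec:problems}

Wolman's question of whether the spanning tree problem enforces hyperfiniteness remains open in the purely Borel setting. Theorem~\ref{thm:profinite} gives a candidate counterexample for which no measure detects an obstruction.

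\begin{prob}
Does every graphing of the relation in Theorem~\ref{thm:profinite} have a Borel spanning tree on the whole space?
\end{prob}

The proof of Theorem~\ref{thm:main} uses the measure only to choose the parameters $k$, $k'$ and $r$ at each step.

\begin{prob}
Does every graphing of a treeable CBER have a Borel random spanning tree on the whole space?
\end{prob}

\begin{prob}
Is there an intrinsic description of the pmp relations that are a.e.\ expandable for $(\K,\K^*)$? Can such a relation be aperiodic and strongly ergodic?
\end{prob}

\begin{thebibliography}{CGMT}

\bibitem[BLPS]{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} \textbf{9} (1999).

\bibitem[BHI]{BHI} A. Berenstein, C. W. Henson and T. Ibarluc\'ia, Existentially closed measure-preserving actions of free groups, \emph{Fund. Math.} \textbf{264} (2024).

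\bibitem[Bow]{Bow} L. Bowen, Periodicity and circle packings of the hyperbolic plane, \emph{Geom. Dedicata} \textbf{102} (2003).

\bibitem[BGV]{BGV} B. Bursics, J. Greb\'ik and Z. Vidny\'anszky, A counterexample to the subgraphings approximate the cost problem, arXiv:2611.20262.

\bibitem[CPTT]{CPTT} R. Chen, A. Poulin, R. Tao and A. Tserunyan, Tree-like graphings, wallings, and median graphings of equivalence relations, \emph{Forum Math. Sigma} \textbf{13} (2025).

\bibitem[CGMT]{CGMT} C. T. Conley, D. Gaboriau, A. S. Marks and R. D. Tucker-Drob, One-ended spanning subforests and treeability of groups, arXiv:2104.07431.

\bibitem[Gab]{Gab} D. Gaboriau, Co\^ut des relations d'\'equivalence et des groupes, \emph{Invent. Math.} \textbf{139} (2000).

\bibitem[JKL]{JKL} S. Jackson, A. S. Kechris and A. Louveau, Countable Borel equivalence relations, \emph{J. Math. Log.} \textbf{2} (2002).

\bibitem[JSC]{JSC} S. K. Jakobsen, T. B. S\o rensen and V. Conitzer, Timeability of extensive-form games, \emph{Proceedings of ITCS} (2016).

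\bibitem[KM]{KM} A. S. Kechris and B. D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem[KRU]{KRU} S. Kudekar, T. Richardson and R. Urbanke, Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC, \emph{IEEE Trans. Inform. Theory} \textbf{57} (2011).

\bibitem[LPS]{LPS} R. Lyons, Y. Peres and O. Schramm, Minimal spanning forests, \emph{Ann. Probab.} \textbf{34} (2006).

\bibitem[OAI]{OAI} OpenAI, A group without fixed price, preprint (2026), \url{https://github.com/openai/math}.

\bibitem[PP]{PP} R. Pemantle and Y. Peres, Nonamenable products are not treeable, \emph{Israel J. Math.} \textbf{118} (2000).

\bibitem[PR]{PR} G. Pete and S. Rokob, Nonamenable Poisson zoo, arXiv:2505.07145.

\bibitem[PT]{PT} G. Pete and \'A. Tim\'ar, The Free Uniform Spanning Forest is disconnected in some virtually free groups, depending on the generator set, arXiv:2006.06387.

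\bibitem[Sta]{Sta} J. R. Stallings, Topology of finite graphs, \emph{Invent. Math.} \textbf{71} (1983).

\bibitem[W]{W} M. Wolman, Definable expansions on countable groups and countable Borel equivalence relations, arXiv preprint (May 2025).

\end{thebibliography}

\end{document}
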